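\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\NT}{\operatorname{NT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Quad}{\operatorname{Quad}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bH{\mathbf{H}}
\def\bI{\mathbf{I}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calZ{\mathcal{Z}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
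\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Large sumsets of non-singular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a finite field with $q$ elements. The largest affine spaces of non-singular matrices over $\K$ are known to be
almost triangular when $q \geq 3$. Here, we show that triangularity is caused neither by linearity nor by maximality.
If $\calA$ and $\calB$ are \emph{arbitrary} sets of matrices such that $\calA+\calB \subset \GL_n(\K)$, then
$\calA \times \calB$ is the union of $q^{O(n^{2-c})}$ product sets on each of which the sums are unitriangular up to changes of bases,
with $c=1/200$. This is done by proving that any two well-spread families of subspaces have intersecting members, because
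they almost fill quadratic varieties. We also show that $\#\calA \cdot \#\calB \leq q^{n^2+n}$, where the exponent is optimal,
and we classify the extremal pairs of families of complementary subspaces over $\F_2$.
\end{abstract}

\section{Introduction}

\subsection{The problem and basic definitions}

Throughout, $\K$ is a finite field with $q$ elements. We write $\Mat_n(\K)$ for the space of $n$ by $n$ matrices,
$\GL_n(\K)$ for the set of non-singular ones and $\NT_n(\K)$ for the space of strictly upper triangular ones.
The constants that are implied by the symbol $O$ may depend on $q$, and on nothing else.

Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank} extended Gerstenhaber's bound for nilpotent spaces \cite{Gerstenhaber}
by proving that an affine subspace $\calV \subset \GL_n(\K)$ has dimension at most $\binom{n}{2}$.
De Seguins Pazzis \cite{dSPaffine} then determined the case of equality over every field with more than two elements.
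Up to equivalence, $\calV$ is block-triangular, and each diagonal block is attached to a non-isotropic quadratic form.
Over a finite field, those blocks have size at most $2$, so that $\calV$ differs little from $I_n+\NT_n(\K)$.
The theory has since been carried over to simple algebras and to symplectic forms \cite{dSPunits,dSPsymplectic}.

These results suggest that a flag is essentially the only possible reason why many matrices can be added without ever producing a singular one.
Their proofs, however, rest on the linear structure of $\calV$ and on exact counts of dimensions. We will do without both.

\begin{Def}
A \textbf{non-singular pair} is a pair $(\calA,\calB)$ of non-empty subsets of $\Mat_n(\K)$ such that
$A+B \in \GL_n(\K)$ for all $(A,B) \in \calA \times \calB$.
\end{Def}

For instance, an affine space of non-singular matrices and its translation vector space form such a pair. Two questions arise:
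\begin{itemize}
\item What is the structure of a non-singular pair?
\item How large can $\#\calA \cdot \#\calB$ be?
\end{itemize}
For the second one, Ferguson, Hoffman, Luca, Ostafe and Shparlinski \cite[Theorem 6]{FHLOS} obtain a bound of order $q^{2n^2-3}$ for fixed $n$,
and the eigenvalues of the bilinear forms scheme \cite{Delsarte} give one of order $q^{2n^2-2n+2}$.
For the first one, the closest works that we know of are those of Ellis, Kindler and Lifshitz \cite{EKL} and of
Kelman, Lindzey and Sheinfeld \cite{KLS}. They forbid one value of $\dim \Ker(A-B)$, and they deal with sets that are
dense enough for hypercontractive inequalities to apply. Our structure theorem needs no assumption on the size of the sets.

\subsection{Triangularizable pairs and coloured flags}\label{flags}

If $(\calA,\calB)$ is a non-singular pair of subsets of $\GL_n(\K)$, then the inverses form another one, since
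$A^{-1}+B^{-1}=B^{-1}(A+B)A^{-1}$. Thus, in the absence of linearity, the basis of the source space should be allowed to depend on $A$, and
that of the target space on $B$.

\begin{Def}
A pair $(\calA,\calB)$ is \textbf{triangularizable} when there are families $(Q_A)_{A \in \calA}$ and $(P_B)_{B \in \calB}$
in $\GL_n(\K)$ such that
$$\forall (A,B)\in \calA \times \calB, \quad P_B\,(A+B)\,Q_A \in I_n+\NT_n(\K).$$
\end{Def}

The problem has a more symmetric form. Two families $\calU$ and $\calW$ of linear subspaces of a vector space are called \textbf{cross-disjoint}
when $U \cap W=\{0\}$ for all $(U,W)\in \calU \times \calW$. A pair $(\calA,\calB)$ is non-singular exactly when the graphs
$$U_A:=\{(x,Ax) \mid x \in \K^n\} \quad \text{and} \quad W_B:=\{(x,-Bx) \mid x \in \K^n\}$$
form cross-disjoint families in $\K^{2n}$.

\begin{Def}
A \textbf{coloured flag} of an $N$-dimensional space $V$ is a complete flag $\{0\}=V_0 \subset \cdots \subset V_N=V$ in which each
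layer $V_i \setminus V_{i-1}$ is painted red or blue. It \textbf{separates} a pair of subspaces $(U,W)$ when
all the non-zero vectors of $U$ are red and all those of $W$ are blue.
\end{Def}

Every colouring of the projective space with two colours gives cross-disjoint families, namely its red subspaces and its blue subspaces.
The number of colourings is doubly exponential in $N$, and very few of them come from flags.

\subsection{Main theorems}

We set $c:=\frac{1}{200}$ once and for all.

\begin{theo}[Structure theorem for cross-disjoint families]\label{structureflags}
Let $\calU$ and $\calW$ be cross-disjoint families of subspaces of $\K^N$. Then there is a set of at most
$q^{O(N^{2-c})}$ coloured flags such that every pair in $\calU \times \calW$ is separated by one of them.
\end{theo}

\begin{theo}[Structure theorem for non-singular pairs]\label{structurematrices}
Let $(\calA,\calB)$ be a non-singular pair in $\Mat_n(\K)$. Then $\calA \times \calB$ is the union of at most $q^{O(n^{2-c})}$
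sets $\calA' \times \calB'$ in which $(\calA',\calB')$ is triangularizable.
\end{theo}

In particular, every non-singular pair becomes triangularizable after the logarithms of $\#\calA$ and $\#\calB$,
whose natural scale is $n^2$, are lowered by $O(n^{2-c})$. The field $\F_2$ is allowed.
Nothing similar can be expected over $\R$, where the matrices with a positive definite symmetric part form an open
subset of $\GL_n(\R)$ that is stable under addition.

Theorem \ref{structureflags} reduces extremal problems to counting along a flag. For example:

\begin{cor}\label{classical}
\begin{enumerate}[(a)]
\item Let $S$ be the set of all symmetric, of all alternate, or of all Hermitian matrices of $\Mat_n(\K)$.
Every non-singular pair of subsets of $S$ satisfies $\#\calA \cdot \#\calB \leq q^{O(n^{2-c})}\, \#S$.
\item Let $G \subset \GL_n(\K)$ be a symplectic, orthogonal or unitary group. If $\calA$ and $\calB$ are subsets of $G$ such that
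no matrix of $\calA\calB$ fixes a non-zero vector, then $\#\calA \cdot \#\calB \leq q^{O(n^{2-c})}\, \#G$.
\end{enumerate}
\end{cor}

The factor $\#S$ is the right one (for even $n$ in the alternate case), as is seen by taking $\calA=\{0\}$ and $\calB=S \cap \GL_n(\K)$.
For unrestricted matrices, a separate and elementary argument gives a sharper result.

\begin{theo}\label{bound}
Let $\calU$ and $\calW$ be cross-disjoint families of subspaces of $\K^{a+b}$, whose members have respective dimensions $a$ and $b$. Then
$\#\calU \cdot \#\calW \leq q^{ab+\min(a,b)}$. In particular, every non-singular pair in $\Mat_n(\K)$ satisfies
$$\#\calA \cdot \#\calB \leq q^{n^2+n}.$$
\end{theo}

\begin{theo}[Classification theorem over $\F_2$]\label{classF2}
If in addition $q=2$, then $\#\calU \cdot \#\calW \leq 2^{ab}$. Equality holds if and only if, for some coloured flag with $a$ red layers,
$\calU$ consists of all the red $a$-dimensional subspaces and $\calW$ of all the blue $b$-dimensional ones.
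\end{theo}

Split $\K$ into two parts $X$ and $Y$ whose sizes differ by at most $1$. Let $\calA$ and $\calB$ consist of the upper triangular matrices with
diagonal entries in $X$ and in $-Y$, respectively. This is a non-singular pair, and $\#\calA \cdot \#\calB=\lfloor q^2/4\rfloor^n q^{n^2-n}$.
Hence, for every $n$, the exponent $n^2+n$ is optimal as $q$ grows.
A coloured flag of $\K^{2n}$ separates at most $q^{n^2}$ pairs of $n$-dimensional subspaces, so the same example shows that
exponentially many flags may be needed in Theorem \ref{structureflags} when $q \geq 5$.
We do not know the best exponent in that theorem, nor whether its constant can be made independent of $q$.

\subsection{Spread random subspaces}

By a \emph{value} of a random variable, we always mean one that is taken with positive probability.

\begin{Def}
A random subspace $U$ of $V$ is \textbf{$\sigma$-spread} in $V$ when
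$\bP(U \subset H) \leq q^{-\sigma \codim H}$ for every linear subspace $H$ of $V$.
\end{Def}

This is the spreadness condition of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, applied to the annihilator of $U$.
The idea of passing to a spread piece of a family is taken from there and from the method of spread approximations \cite{KZ},
which Ihringer and Kupavskii \cite{IK} have adapted to subspaces. The following result is the heart of the article.

\begin{theo}[Intersection theorem]\label{intersection}
There is a constant $C$, depending only on $q$, with the following property. If $U$ and $W$ are $CN^{1-c}$-spread random subspaces of a
space of dimension $N \geq 1$, then some value of $U$ and some value of $W$ have a common non-zero vector.
\end{theo}

\subsection{Structure of the paper}

In Section \ref{deduction}, the two structure theorems are derived from Theorem \ref{intersection}.
Section \ref{basic} shows that vectors drawn from a spread subspace are not far from being uniformly distributed.
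Theorem \ref{intersection} is proved in Section \ref{core}: after shrinking $U$ and $W$ slightly, we find that
each of them fills almost all of a variety defined by a few quadratic forms, and two such varieties have a large intersection.
Thus, as in \cite{dSPaffine}, the outcome is decided by the isotropy of quadratic forms.
Corollary \ref{classical} is obtained in Section \ref{forms}. Section \ref{F2}, which can be read independently, deals with
Theorems \ref{bound} and \ref{classF2}.

\section{From the intersection theorem to the structure theorems}\label{deduction}

\begin{proof}[Proof of Theorem \ref{structureflags}]
Set $\sigma:=CN^{1-c}$ and $M:=q^\sigma N(1+N^2\ln q)$. We show, by induction on $m \leq N$, that $M^m$ coloured flags suffice for
cross-disjoint families in an $m$-dimensional space $V$. The case $m=0$ is clear.

Let $m \geq 1$. By Theorem \ref{intersection}, one of the two families, say $\calU$, has no non-empty subfamily whose uniform distribution is
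$\sigma$-spread in $V$. Hence we can cover $\calU$ greedily. As long as some members remain, we choose a subspace $H$, of some
codimension $d \geq 1$, that includes a proportion greater than $q^{-\sigma d}$ of them, and we remove those.
As $\#\calU \leq q^{N^2}$, the number of chosen subspaces with codimension $d$ is at most
$1+q^{\sigma d}N^2 \ln q \leq M^d/N$.

For each chosen $H$, apply the induction hypothesis to the families $\{U \in \calU : U \subset H\}$ and $\{W \cap H \mid W \in \calW\}$.
Extend each resulting flag to $V$ by adding blue layers. Every pair of $\calU \times \calW$ is separated by one of the flags so obtained, and
their number is at most $\sum_{d=1}^m (M^d/N)\,M^{m-d} \leq M^m$.
\end{proof}

Given a complete flag, call $i$ a \emph{pivot} of $U$ when $U$ meets $V_i \setminus V_{i-1}$. There are $\dim U$ pivots.
Hence, if a coloured flag separates two complementary subspaces $U$ and $W$, then the pivots of $U$ are exactly the red indices and
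those of $W$ are exactly the blue ones.

\begin{proof}[Proof of Theorem \ref{structurematrices}]
Apply Theorem \ref{structureflags} to the graphs $U_A$ and $W_B$. The pairs $(A,B)$ for which $(U_A,W_B)$ is separated by a given flag form a product
$\calA' \times \calB'$, which we may assume to be non-empty. Let $(e_1,\dots,e_{2n})$ be a basis adapted to the flag, and $I$ be the set of red indices.

For $A \in \calA'$, choose a basis $(u_i)_{i \in I}$ of $U_A$ with $u_i \in e_i+V_{i-1}$.
For $B \in \calB'$, every $e_j$ with $j \notin I$ is congruent modulo $W_B$ to a vector of $V_{j-1}$.
By induction, the image of each $V_j$ in $\K^{2n}/W_B$ is spanned by the classes of the $e_i$ with $i \in I$ and $i \leq j$.
So these classes, for $i \in I$, form a basis of the quotient, and the natural map $U_A \rightarrow \K^{2n}/W_B$ has a matrix in $I_n+\NT_n(\K)$ for our two bases.

On the other hand, if we identify $U_A$ with $\K^n$ through $x \mapsto (x,Ax)$, and $\K^{2n}/W_B$ with $\K^n$ through $(x,y) \mapsto y+Bx$,
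then this map is $A+B$. The first change of basis depends only on $A$, and the second one only on $B$.
\end{proof}

\section{Basic properties of spread random subspaces}\label{basic}

Write $q=p^f$ with $p$ prime. A $\sigma$-spread random subspace remains $\sigma$-spread after scalars are restricted to $\F_p$.
Indeed, the largest $\K$-subspace of an $\F_p$-subspace of codimension $d$ has codimension at least $d/f$ over $\K$.
Theorem \ref{intersection} is therefore a consequence of the next statement.

\begin{prop}\label{primeversion}
Let $L$ be an integer that is large enough in terms of $p$. Set
$$\kappa:=L^{199} \quad \text{and} \quad N:=L^{200}=L\kappa.$$
In a non-zero $\F_p$-vector space of dimension at most $N$, the sets of values of two $2\kappa$-spread random subspaces are never cross-disjoint.
\end{prop}

\emph{Until the end of Section \ref{core}, the field is $\F_p$, the parameters $L,\kappa,N$ are as above, and $\dim V \leq N$.}
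Logarithms, entropies $\bH$ and mutual informations $\bI$ are taken in base $p$, and $e(t):=\exp(2i\pi t/p)$.
The \emph{density} of a subset $S$ of a finite set $E$ is $\#S/\#E$, and $U^\bot \subset V^*$ is the annihilator of $U$.

Given a random subspace $U$, we denote by $Y_1,Y_2,\dots$ random vectors which, conditionally on $U$, are independent and uniform in $U$.
We write $Y_{\leq k}:=(Y_1,\dots,Y_k)$. Note that
\begin{equation}\label{fourier}
\forall \xi \in V^*, \quad \bE\, e(\xi(Y_1))=\bP(\xi \in U^\bot).
\end{equation}
Note also that conditioning on an event of probability at least $p^{-s}$ turns a $\sigma$-spread subspace into a $(\sigma-s)$-spread one.

\subsection{The distribution of a sample}

\begin{lemme}\label{walk}
Let $X$ and $X'$ be random vectors in a subspace $H$ of $V$. Assume that $X$, $X'$ and $X+X'$ have the same law $\mu$, and that
$|\bE\, e(\xi(X))| \leq p^{-\kappa/4}$ for every non-zero $\xi \in H^*$. Then
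$$\dim H-\bH(X) \leq 4L\,\bI(X;X')+1.$$
\end{lemme}

\begin{proof}
Set $m:=4L$. Draw $X_0$ according to $\mu$. For $i$ from $1$ to $m$, draw $X'_i$ according to the law of $X'$ given $X=X_{i-1}$, and
set $X_i:=X_{i-1}+X'_i$. All these vectors have law $\mu$. By the chain rule, the law of $(X_0,X'_1,\dots,X'_m)$ has relative entropy
$m\,\bI(X;X')$ with respect to $\mu^{\otimes(m+1)}$. Relative entropy does not increase when we add up the coordinates, so
that of $\mu$ with respect to the convolution power $\mu^{*(m+1)}$ is at most $m\,\bI(X;X')$.
By Fourier inversion, $\mu^{*(m+1)} \leq (1+p^{N-m\kappa/4})/\#H=2/\#H$ everywhere.
The latter relative entropy is thus at least $\dim H-1-\bH(X)$.
\end{proof}

\begin{lemme}\label{entropy}
If $U$ is $\frac{\kappa}{2}$-spread in $V$, then $\bH(Y_{\leq k}) \geq k\dim V-41L^2k^2$ for all $k \geq 1$.
\end{lemme}

\begin{proof}
We disclose information on $U$ in rounds. After round $k$, the record of what has been disclosed is denoted by $\Omega_k$, and it determines
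a subspace $\Lambda_k$ of $U^\bot$. The record $\Omega_0$ is empty and $\Lambda_0=\{0\}$.

In round $k$, we first disclose $Y_k$. Then, as long as some form $\xi$ outside of the current space $\Lambda$ belongs to $U^\bot$ with conditional
probability greater than $p^{-\kappa/4}$, we ask whether the first such form does, and we adjoin it to $\Lambda$ if so.
No form is asked about twice, so the round ends. Thus, for all $k \geq 0$,
\begin{equation}\label{smallbias}
\forall \xi \in V^* \setminus \Lambda_k, \quad \bP(\xi \in U^\bot \mid \Omega_k) \leq p^{-\kappa/4}.
\end{equation}

Set $\ell_k:=\bE \dim \Lambda_k$. A question whose answer is positive with conditional probability $\pi>p^{-\kappa/4}$ has entropy at most
$\pi(\log\frac{1}{\pi}+2) \leq \pi(\frac{\kappa}{4}+2)$. The number of positive answers is $\dim \Lambda_k$, so the chain rule gives
$\bH(\Omega_k) \leq kN+(\frac{\kappa}{4}+2)\ell_k$.
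Besides, $\bP(\Lambda_k=\Lambda) \leq \bP(\Lambda \subset U^\bot) \leq p^{-\frac{\kappa}{2} \dim \Lambda}$ for every subspace $\Lambda$, whence
$\bH(\Omega_k) \geq \bH(\Lambda_k) \geq \frac{\kappa}{2}\ell_k$. It follows that $\ell_k \leq 8Lk$.

Set $d_k:=\dim V-\bH(Y_{k+1} \mid \Omega_k)$. Conditionally on $\Omega_k$, formulas \eqref{fourier} and \eqref{smallbias} allow us to apply
Lemma \ref{walk} to $Y_{k+1}$ and $Y_{k+2}$, in the common kernel of $\Lambda_k$.
Since $\Omega_{k+1}$ determines $\Omega_k$ and $Y_{k+1}$, we have $\bI(Y_{k+1};Y_{k+2}\mid \Omega_k) \leq d_{k+1}-d_k$. Therefore
$$d_k \leq 8Lk+1+4L(d_{k+1}-d_k).$$
In terms of $d'_k:=d_k-8Lk-32L^2-1$, this reads $d'_{k+1} \geq (1+\frac{1}{4L})\,d'_k$.
The sequence $(d'_k)$ is bounded above by $N$, so none of its terms is positive. Finally,
$k\dim V-\bH(Y_{\leq k}) \leq d_0+\cdots+d_{k-1} \leq 41L^2k^2$.
\end{proof}

\begin{lemme}\label{hit}
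Let $S$ be a subset of density at least $p^{-s}$ in a finite vector space $E$, where $s$ is a positive integer.
With probability at least $\frac12$, a uniformly random linear map $\F_p^{s+1} \rightarrow E$ takes some non-zero vector into $S$.
\end{lemme}

\begin{proof}
The $p^s$ vectors with last coordinate $1$ have uniform and pairwise independent images.
The number of those that land in $S$ has mean $m \geq 1$ and second moment at most $m+m^2$.
It is therefore non-zero with probability at least $m/(1+m)$.
\end{proof}

\begin{prop}\label{dense}
Let $U$ be $\kappa$-spread in $V$, and let $k$ and $s$ be positive integers with $s \leq \kappa/4$.
Every subset $S$ of $V^k$ such that $\bP(Y_{\leq k} \in S) \geq p^{-s}$ has density at least $p^{-(30Lks)^2}$.
\end{prop}

\begin{proof}
With probability at least $p^{-s-1}$, the set $S \cap U^k$ has density at least $p^{-s-1}$ in $U^k$.
We condition on this event, which leaves $U$ $\frac{\kappa}{2}$-spread.

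Set $m:=s+2$, and let $p^{-D}$ be the density of $S$.
The $m$-tuples of elements of $V^k$ that have a non-trivial linear combination in $S$ form a subset of $V^{km}$ with density at most $p^{m-D}$.
By Lemma \ref{hit}, it contains $Y_{\leq km}$ with probability at least $\frac12$. Hence
$\bH(Y_{\leq km}) \leq km\dim V+1+\frac{m-D}{2}$. Lemma \ref{entropy} yields $D \leq 82L^2k^2m^2+m+2 \leq (30Lks)^2$.
\end{proof}

\subsection{The forms that vanish on a spread subspace}

\begin{Not}
We denote by $\Bil(U)$ the space of all bilinear forms on $V$ whose restriction to every value of $U$ is zero, and by $\Quad(U)$
the corresponding space of quadratic forms. The \emph{polar form} of a quadratic form $Q$ is $(x,y) \mapsto Q(x+y)-Q(x)-Q(y)$.
\end{Not}

\begin{lemme}\label{fewforms}
Let $U$ be $\kappa$-spread in $V$. Then:
\begin{enumerate}[(a)]
\item Every non-zero form in $\Bil(U)$ has rank at least $\kappa$.
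\item Taking polar forms is an injection from $\Quad(U)$ to $\Bil(U)$.
\item One has $\dim \Bil(U)<2L$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $B \in \Bil(U)$ have rank $r>0$. Either $U$ is included in the left kernel of $B$, or $U^\bot$ contains one of the
$p^r-1$ non-zero forms $B(x,\cdot)$. Hence $1 \leq p^{r-\kappa}$, which gives (a).

A quadratic form whose polar form is zero is additive, and hence linear. No non-zero linear form vanishes on all the values of $U$, whence (b).

Assume that $\Bil(U)$ has a subspace $\mathcal{S}$ of dimension $2L$. By (a), the left kernel of a non-zero $B \in \mathcal{S}$ lies in a subspace $H$
of codimension $\kappa$, and \eqref{fourier} gives
$\bP(Y_1 \in H)=p^{-\kappa}\sum_{\xi \in H^\bot}\bP(\xi \in U^\bot) \leq 2p^{-\kappa}$.
So, with probability at least $\frac12$, the subspace $\{B(Y_1,\cdot) \mid B \in \mathcal{S}\}$ of $U^\bot$ has dimension $2L$.
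Summing over the possible values of $Y_1$, we find $\frac12 \leq p^{N}p^{-2L\kappa}=p^{-N}$, which is false.
\end{proof}

\subsection{Shrinking a spread subspace}

From now on, we set
$$\rho:=L^{145} \quad \text{and} \quad \Delta:=\frac{\kappa}{8L}\cdot$$

\begin{lemme}\label{shrink}
Let $U$ be $\sigma$-spread in $V$, with $\kappa \leq \sigma \leq 2\kappa$.
\begin{enumerate}[(a)]
\item If $V'$ is a subspace of codimension $d$ in $V$, then $U \cap V'$ is $(\sigma-d)$-spread in $V'$.
\item Let $\calE$ be an event of probability at least $p^{-\rho}$, on which a subspace $U_1$ of codimension at most $\rho$ in $U$ is given.
Then there is a subspace $V'$ of codimension at most $48L\rho$ in $V$ such that $\calE \cap \{U_1 \subset V'\}$ has positive probability and,
conditionally on this event, $U_1$ is $(\sigma-\Delta)$-spread in $V'$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $H$ have codimension $j$ in $V'$. If $U \cap V' \subset H$, then $(U+H)/H$ lies in one of the $p^{dj}$ complementary subspaces of
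$V'/H$ in $V/H$, each of which has codimension $j$. This proves (a).

For (b), choose $V'$ so as to maximize $p^{(\sigma-\Delta)d}\,\bP(U_1 \subset V' \mid \calE)$, where $d:=\codim V'$.
The maximum is at least $1$, and maximality gives the claimed spreadness.
Assume that $d>\rho$. If $U_1 \subset V'$, then $U$ lies in a subspace of codimension $d-\rho$ that includes $V'$, and there are at most $p^{\rho d}$ such subspaces.
Hence $0 \leq (\sigma-\Delta)d+\rho+\rho d-\sigma(d-\rho)$, that is, $(\Delta-\rho)d \leq \rho(\sigma+1)$.
It follows that $d \leq 6\kappa\rho/\Delta=48L\rho$.
\end{proof}

\section{Proof of the intersection theorem}\label{core}

\subsection{Setting things up}

We will use three known theorems. In the first two, $\Gamma$ is a non-empty subset of a finite $\F_p$-vector space and $K \geq 2$.
\begin{itemize}
\item \emph{The Balog--Szemer\'edi--Gowers theorem} \cite[Section 2.5]{TaoVu}. If $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has at least
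$(\#\Gamma)^3/K$ solutions in $\Gamma$, then some $\Gamma' \subset \Gamma$ satisfies $\#\Gamma' \geq K^{-O(1)}\#\Gamma$ and
$\#(\Gamma'+\Gamma') \leq K^{O(1)}\#\Gamma'$.
\item \emph{The polynomial Freiman--Ruzsa theorem} of Gowers, Green, Manners and Tao \cite[Theorem 1.1]{GGMT}.
If $\#(\Gamma+\Gamma) \leq K\,\#\Gamma$, then $\Gamma$ is covered by $K^{O(1)}$ cosets of a subspace of cardinality at most $\#\Gamma$.
\item \emph{Warning's second theorem} \cite[Theorem 6.11]{LN}. If polynomials on $V$ have a common zero and their degrees add up to $D$,
then the set of their common zeros has density at least $p^{-D}$.
\end{itemize}

Let $U$ be $\kappa$-spread in $V$. For $y=(y_1,\dots,y_k)\in V^k$, set
$$T(y):=\Bigl\{\sum_{i=1}^k B_i(y_i,\cdot) \mid B_1,\dots,B_k \in \Bil(U)\Bigr\} \subset V^*.$$
Then $\dim T(y) \leq 2Lk$ and $T(Y_{\leq k}) \subset U^\bot$. So a sample of $U$ allows one to predict some linear equations of $U$.
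The second condition below says that no other equation can be predicted. We set $r:=L^{12}$.

\begin{Def}
We call $U$ \textbf{saturated} when:
\begin{enumerate}[(S1)]
\item Every symmetric form in $\Bil(U)$ is the polar form of an element of $\Quad(U)$.
\item For every $k \in \lcro 0,L^2\rcro$ and every map $\xi : V^k \rightarrow V^*$,
$$\bP\bigl(\xi(Y_{\leq k}) \in U^\bot \setminus T(Y_{\leq k})\bigr)<p^{-r}.$$
\end{enumerate}
\end{Def}

The two cases are treated with tools from the inverse theory of the Gowers $U^3$ norm.
The estimate for non-symmetric forms in Claim \ref{gamma} is a variant of the symmetry argument of Green and Tao \cite{GreenTao},
and Lemma \ref{affine} is Gowers's linearization step \cite{Gowers}.
Mili\'cevi\'c \cite{Milicevic} has obtained quadratic varieties from combinatorial assumptions of a different kind.

\subsection{The case $U$ is saturated}

\begin{prop}\label{fill}
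Let $U$ be $\kappa$-spread in $V$ and saturated. Denote by $R$ the union of its values, and by $Z$ the set of common zeros of $\Quad(U)$.
Then $Z \setminus R$ has density at most $p^{-9L}$ in $V$.
\end{prop}

The proof takes up this paragraph. Set $t:=\dim \Bil(U)$ and $z:=\dim \Quad(U)$. By (S1) and Lemma \ref{fewforms}, the space $\Bil(U)$ contains exactly
$p^z$ symmetric forms, and $t<2L$. For $y \in V^k$, let $H_y \subset V$ be the common kernel of $T(y)$. Put
$$a_k:=\bE \dim H_{Y_{\leq k}}-\bH(Y_{k+1} \mid Y_{\leq k}), \qquad \text{so that} \quad 0 \leq a_k \leq N.$$
We will see that $a_k-z$ essentially doubles at each step. Set
$$h:=p^{L^{11}} \quad \text{and} \quad \delta:=p^{-r/2}.$$

Fix $k \in \lcro 0,L^2-1\rcro$. Call a value $y$ of $Y_{\leq k}$ \emph{good} when $\bP(\xi \in U^\bot \mid Y_{\leq k}=y) \leq \delta$ for all $\xi \in V^* \setminus T(y)$.
By (S2), applied to a map that picks an offending form whenever there is one, $Y_{\leq k}$ is good with probability at least $1-\delta$.

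Given a value $y$, let $\mu$ be the law of $Y_{k+1}$ conditionally on $Y_{\leq k}=y$. It is supported in $Z \cap H$, where $H:=H_y$.
On $H$, consider the functions $f_y:=(\#H)\,\mu$ and $w:=\min(f_y,h)$. Finally, for $x$ and $x'$ in $H$, set
$$\gamma(x,x'):=\frac{\mu(x')}{\#H}\,w(x)\,w(x+x')\sum_{B \in \Bil(U)} e\bigl(B(x',x)\bigr).$$
The last sum equals $p^t$ if all the $B(x',x)$ are zero, and it vanishes otherwise.

\begin{claim}\label{gamma}
If $y$ is good, then $\sum_{x,x'} \gamma(x,x') \leq p^z+2p^th^2\delta^{1/2}$.
\end{claim}

\begin{proof}
Below, $\bE_x$ stands for the uniform average over $H$, and $\bE_\mu$ for the average with respect to $\mu$.
The sum is $\sum_B \bE_\mu \Phi_B$, where
$$\Phi_B(x'):=\bE_x\, w(x)\,w(x+x')\,e\bigl(B(x',x)\bigr).$$
Note that $\bE_x\, w(x) \leq 1$ and $\bE_x\, w(x)^2 \leq h$.
As $y$ is good, every non-trivial character of $H$ has $\mu$-average in $[0,\delta]$. Hence, if $\Psi$ is a linear combination of characters of $H$
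with non-negative coefficients, then
\begin{equation}\label{posdef}
\bE_\mu \Psi \leq \bE_x \Psi(x)+\delta\,\Psi(0).
\end{equation}

Assume first that $B$ is symmetric. It is the polar form of an element of $\Quad(U)$, so $B(x',x)=0$ whenever $x$, $x'$ and $x+x'$ belong to $Z$.
Therefore $\bE_\mu\Phi_B=\bE_\mu\Phi_0$. The function $\Phi_0$ is an autocorrelation, so \eqref{posdef} applies and yields $\bE_\mu \Phi_B \leq 1+\delta h$.

Assume now that $B$ is not symmetric. Then $\omega(u,x):=B(u,x)-B(x,u)$ defines a non-zero element of $\Bil(U)$, whose restriction to $H$ has rank at least
$\kappa-4Lk \geq \kappa/2$. With $w_v(x):=w(x)w(x+v)$, we have
$$|\Phi_B(x')|^2=\bE_v\, e\bigl(B(x',v)\bigr)\, \bE_x\, w_v(x)\,w_v(x+x').$$
Hence \eqref{posdef} applies to $|\Phi_B|^2$, whose value at $0$ is at most $h^2$.
The substitution $u=x+v$, $s=2x+v+x'$ gives
$$\bE_{x'}|\Phi_B(x')|^2=\bE_s\,\bE_{u,x}\,F_s(u)\,\overline{F_s(x)}\,e\bigl(\omega(u,x)\bigr),$$
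where $F_s(u):=w(u)\,w(s-u)\,e\bigl(B(s-u,u)\bigr)$. Since $|F_s| \leq h^2$, the Cauchy--Schwarz inequality bounds this by
$h^4p^{-\rk(\omega_{|H})/2} \leq h^4p^{-\kappa/4}$. Thus
$|\bE_\mu \Phi_B| \leq (h^4p^{-\kappa/4}+\delta h^2)^{1/2} \leq 2h^2\delta^{1/2}$.
Summing over $B$ completes the proof.
\end{proof}

\begin{claim}\label{tail}
One has $\bP\bigl(f_{Y_{\leq k}}(Y_{k+1})>h\bigr) \leq 2p^{-L^2}$.
\end{claim}

\begin{proof}
Set $g_j(y):=(\#V)^j\,\bP(Y_{\leq j}=y)$, so that $f_y(x) \leq g_{k+1}(y,x)/g_k(y)$.
The event $g_k(Y_{\leq k})<p^{-L^2}$ has probability at most $p^{-L^2}$.
The subset of $V^{k+1}$ on which $g_{k+1}>p^{900L^{10}}$ has density less than $p^{-900L^{10}}$.
By Proposition \ref{dense}, it contains $Y_{\leq k+1}$ with probability less than $p^{-L^2}$.
Outside of these two events, $f_{Y_{\leq k}}(Y_{k+1}) \leq h$.
\end{proof}

\begin{claim}\label{doubling}
One has $2a_k \leq a_{k+1}+z+p^{-11L}$.
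\end{claim}

\begin{proof}
Condition on $Y_{\leq k}=y$, and write $X':=Y_{k+1}$ and $X:=Y_{k+2}$. The numbers $a_k$ and $a_{k+1}$ are the respective averages, over $y$, of
$$a(y):=\bE\log f_y(X') \quad \text{and} \quad a'(y):=\bE\dim H_{(y,X')}-\bH(X \mid X').$$
Both belong to $[0,N]$, and $a'(y) \geq \dim H-t-\bH(X \mid X')$.

The vectors $X$, $X'$ and $X+X'$ have law $\mu$, and $B(X',X)=0$ for all $B \in \Bil(U)$. Hence
$$\bE \log \gamma(X,X')=-\bH(X')-\dim H+t+2\,\bE\log w(X').$$
By Jensen's inequality, $\bE\log\gamma(X,X')+\bH(X,X') \leq \log \sum \gamma$. For a good $y$, Claim \ref{gamma} then yields
$$2\,\bE\log w(X') \leq a'(y)+z+4p^th^2\delta^{1/2}.$$
Moreover $a(y) \leq \bE\log w(X')+N\,\bP(f_y(X')>h)$. When $y$ is not good, we simply use $a(y) \leq N$.
Averaging over $y$ and using Claim \ref{tail}, we obtain
$$2a_k \leq a_{k+1}+z+4p^{2L}h^2\delta^{1/2}+2N(\delta+2p^{-L^2}).$$
As $L$ is large, the last two terms add up to less than $p^{-11L}$.
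\end{proof}

Iterating Claim \ref{doubling}, we get $a_0 \leq z+p^{-11L}+2^{-L^2}N \leq z+p^{-10L}$.
Since $a_0=\dim V-\bH(Y_1)$ and $Y_1 \in R$, the density of $R$ is at least $p^{-a_0} \geq p^{-z}-p^{-10L}\ln p$.

On the other hand, the polar form of a non-zero $Q \in \Quad(U)$ has rank at least $\kappa$, so the average of $e(Q)$ over $V$ has modulus at most $p^{-\kappa/2}$.
The indicator function of $Z$ is $p^{-z}\sum_{Q \in \Quad(U)} e(Q)$, so $Z$ has density at most $p^{-z}+p^{-\kappa/2}$.
As $R \subset Z$, Proposition \ref{fill} follows.

\subsection{The case $U$ is not saturated}

\begin{lemme}\label{affine}
Let $E$ and $F$ be finite vector spaces, $G$ be a subset of $E$, and $s \geq 1$. Let $\xi : G \rightarrow F$ and $\alpha,\beta : E \rightarrow F$ be maps.
Assume that the pairs $(u,v)$ for which $u+v \in G$ and $\xi(u+v)=\alpha(u)+\beta(v)$ have density at least $p^{-s}$ in $E^2$.
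Then $\xi$ coincides with an affine map on a subset of $G$ with density at least $p^{-O(s)}$ in $E$.
\end{lemme}

\begin{proof}
Let $\Gamma$ and $\Gamma_\alpha$ be the graphs of $\xi$ and $\alpha$. Then $p^{-s}\#E \leq \#\Gamma \leq \#E$.
By the Cauchy--Schwarz inequality in $v$, the equation $\gamma-\gamma'=g-g'$ has at least $p^{-2s}(\#E)^3$ solutions with
$\gamma,\gamma' \in \Gamma$ and $g,g' \in \Gamma_\alpha$. It has at most $(\#E)^3$ solutions with all four terms in $\Gamma_\alpha$.
By the Cauchy--Schwarz inequality again, it has at least $p^{-4s}(\#E)^3$ solutions with all four terms in $\Gamma$.

The first two theorems recalled above give a subspace $\Sigma$ of $E \times F$, with $\#\Sigma \leq \#E$, one coset of which contains at least
$\varepsilon\,\#E$ points of $\Gamma$, where $\varepsilon=p^{-O(s)}$. The projection of $\Sigma$ to $E$ has at least $\varepsilon\,\#E$ elements, so its kernel has at most
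$1/\varepsilon$. The coset is therefore covered by the graphs of at most $1/\varepsilon$ affine maps from $E$ to $F$, and one of them contains at least
$\varepsilon^2\,\#E$ points of $\Gamma$.
\end{proof}

\begin{prop}\label{newform}
Let $U$ be $\kappa$-spread in $V$, and assume that (S2) fails. Then there is a bilinear form $B$ on $V$ such that
$$\bP\bigl(\rk (B_{|U}) \leq \rho\bigr) \geq p^{-\rho} \qquad \text{and} \qquad \forall B' \in \Bil(U), \; \rk(B-B')>L^{147}.$$
\end{prop}

\begin{proof}
Let $k$ and $\xi$ contradict (S2). As $U$ is $\kappa$-spread, $k \geq 1$. Write $E:=V^k$ and $Y:=Y_{\leq k}$.
Let $G$ be the set of all $y \in E$ such that
\begin{equation}\label{defG}
\xi(y) \notin T(y) \quad \text{and} \quad \bP\bigl(Y=y \text{ and } \xi(y)\in U^\bot\bigr) \geq \frac{p^{-r-1}}{\#E}\cdot
\end{equation}
Set $G_U:=\{y \in G \cap U^k : \xi(y)\in U^\bot\}$. Then $\bP(Y \in G_U) \geq p^{-r}-p^{-r-1} \geq p^{-r-1}$.
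Hence, with probability at least $p^{-r-2}$, the set $G_U$ has density at least $p^{-r-2}$ in $U^k$.

\vskip 2mm
\noindent \emph{Step 1: A linear relation between predicted forms.}
Set $m:=r+3$ and $j:=16Lmk$. Given $U$, draw independent uniform linear maps $\varphi_1,\dots,\varphi_j,\psi_1,\dots,\psi_j$ from $\F_p^m$ to $U^k$.
Through the images of the canonical basis, the list $(\varphi,\psi)$ is a copy of $Y_{\leq 2jmk}$.

Call a cell $(a,b)\in \lcro 1,j\rcro^2$ \emph{occupied} when there is a non-zero $\lambda_{a,b} \in \F_p^m$ for which
$$y_{a,b}:=(\varphi_a+\psi_b)(\lambda_{a,b})$$
belongs to $G_U$. Choose one such vector for each occupied cell, and put $\lambda_{a,b}:=0$ for the other cells.
When $G_U$ has density at least $p^{-r-2}$, Lemma \ref{hit} shows that each cell is occupied with probability at least $\frac12$, so
at least $j^2/4$ cells are occupied with probability at least $\frac13$. Overall, this happens with probability at least $p^{-r-4}$.

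The forms $\xi(y_{a,b})$ of the occupied cells belong to $U^\bot$, and they are determined by $(\varphi,\psi,\lambda)$.
By spreadness, the probability that there are at least $j^2/4$ of them and that they are linearly independent is at most
$$p^{2jmkN+j^2m}\,p^{-\kappa j^2/4}=p^{j^2(m-\kappa/8)} \leq p^{-r-5}.$$
So, with probability at least $p^{-r-5}$, they satisfy a non-trivial linear relation.

There are at most $p^{j^2(m+1)}$ possibilities for $\lambda$ and for the coefficients of the relation.
We can therefore \emph{fix} vectors $\lambda_{a,b}$ and scalars $c_{a,b}$, not all zero, with $\lambda_{a,b}\neq 0$ whenever $c_{a,b}\neq 0$,
in such a way that the condition
\begin{equation}\label{relation}
y_{a,b}\in G \;\text{ whenever } c_{a,b}\neq 0, \qquad \text{and} \qquad \sum_{a,b} c_{a,b}\,\xi(y_{a,b})=0
\end{equation}
holds with probability at least $p^{-s}$, where $s:=j^2(m+1)+r+5$.

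\vskip 2mm
\noindent \emph{Step 2: Linearizing $\xi$.}
Condition \eqref{relation} now bears on $(\varphi,\psi)$ only. We have $j=O(L^{15})$, $2jmk=O(L^{29})$ and $s=O(L^{42})$.
By Proposition \ref{dense}, condition \eqref{relation} holds with probability at least $p^{-O(L^{144})}$ when the $\varphi_a$ and $\psi_b$ are
independent uniform linear maps from $\F_p^m$ to the whole of $E$.

We may assume that $c_{1,1}=1$. Fix all the maps other than $\varphi_1$ and $\psi_1$, as well as the restrictions of these two to a complementary subspace of
$\F_p\lambda_{1,1}$, without decreasing that probability. The vectors $u:=\varphi_1(\lambda_{1,1})$ and $v:=\psi_1(\lambda_{1,1})$ remain independent and uniform in $E$.
We have $y_{1,1}=u+v$, whereas no other $y_{a,b}$ depends on both $u$ and $v$. Thus Lemma \ref{affine} applies.
It gives a form $\xi_0 \in V^*$, bilinear forms $B_1,\dots,B_k$ and a subset $G'$ of $G$, with density at least $p^{-O(L^{144})}$ in $E$, such that
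$$\forall y \in G', \quad \xi(y)=\xi_0+\sum_{i=1}^k B_i(y_i,\cdot).$$
By \eqref{defG}, the event $\calE$ that $Y \in G'$ and $\xi(Y)\in U^\bot$ has probability at least $p^{1-\rho}$.

\vskip 2mm
\noindent \emph{Step 3: One of the $B_i$ is suitable.}
For a fixed $U$, the tuples $y \in U^k$ for which $\xi_0+\sum_i B_i(y_i,\cdot)$ vanishes on $U$ form either the empty set or an affine subspace of
codimension at least $\max_i \rk({B_i}_{|U})$. Hence this maximum is at most $\rho$ with probability at least $\bP(\calE)-p^{-\rho} \geq p^{-\rho}$.

Assume finally that, for each $i$, some $B'_i \in \Bil(U)$ satisfies $\rk(B_i-B'_i) \leq L^{147}$. On $\calE$, the form
$$\xi(Y)-\sum_i B'_i(Y_i,\cdot)=\xi_0+\sum_i (B_i-B'_i)(Y_i,\cdot)$$
belongs to $U^\bot$, and it is non-zero because $\xi(Y)\notin T(Y)$. It lies in a fixed set of at most $p^{L^{149}}$ forms.
Therefore $p^{1-\rho} \leq p^{L^{149}-\kappa}$, a contradiction.
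\end{proof}

\subsection{Completing the proof}

We now prove Proposition \ref{primeversion}. Call $(V,U,W)$ a \emph{$\sigma$-counterexample} when $0<\dim V \leq N$ and
$U$ and $W$ are $\sigma$-spread random subspaces of $V$ with cross-disjoint sets of values. Its \emph{weight} is
$$\dim \Bil(U)+\dim\Quad(U)+\dim\Bil(W)+\dim\Quad(W).$$
If $\sigma \geq \kappa$, the weight is less than $8L$ by Lemma \ref{fewforms}. In that case, we also have $\dim V \geq \kappa$.
Indeed, $W$ has a non-zero value, so every value of $U$ lies in a hyperplane, and hence $1 \leq p^{\dim V-\kappa}$.

\begin{claim}\label{notboth}
In a $\kappa$-counterexample, $U$ and $W$ are not both saturated.
\end{claim}

\begin{proof}
By Warning's theorem, the set of common zeros of $\Quad(U) \cup \Quad(W)$ has density at least $p^{-8L}$.
If both were saturated, Proposition \ref{fill} would show that the vectors lying both in a value of $U$ and in a value of $W$
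have density at least $p^{-8L}-2p^{-9L}>p^{-\kappa}$. One of them would be non-zero.
\end{proof}

\begin{claim}\label{increment}
Let $\kappa+\Delta \leq \sigma \leq 2\kappa$. Given a $\sigma$-counterexample, there is a $(\sigma-\Delta)$-counterexample with greater weight.
\end{claim}

\begin{proof}
By Claim \ref{notboth}, we may assume that $U$ is not saturated.
\begin{itemize}
\item \emph{Case 1: (S2) fails.} Take $B$ from Proposition \ref{newform}. Let $\calE$ be the event that $\rk(B_{|U}) \leq \rho$, and
$U_1$ be the left kernel of $B_{|U}$.
\item \emph{Case 2: (S1) fails}, for some symmetric $B \in \Bil(U)$. Then $p=2$, for otherwise $B$ would be the polar form of $x \mapsto \frac12 B(x,x)$.
The map $x \mapsto B(x,x)$ is linear and vanishes on every value of $U$, so it is zero. Thus $B$ is alternate, and it is the polar form of some quadratic form $Q$.
The restriction of $Q$ to $U$ is linear. Let $U_1$ be its kernel, and $\calE$ be the sure event.
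\end{itemize}
In both cases, Lemma \ref{shrink}(b) provides a subspace $V'$ of codimension $d \leq 48L^{146}$, and a conditioning $U'$ of $U_1$ that is
$(\sigma-\Delta)$-spread in $V'$. Set $W':=W \cap V'$. As $d \leq \Delta<\dim V$, Lemma \ref{shrink}(a) shows that $(V',U',W')$ is a $(\sigma-\Delta)$-counterexample.

Restriction to $V'$ lowers the rank of a bilinear form by at most $2d<L^{147}$. By points (a) and (b) of Lemma \ref{fewforms}, it embeds each of the four spaces in the
definition of the weight into its counterpart for $(V',U',W')$.

In Case 1, $B_{|V'}$ belongs to $\Bil(U')$, and by Proposition \ref{newform} it is not the restriction of a form of $\Bil(U)$.
In Case 2, $Q_{|V'}$ belongs to $\Quad(U')$. If it were the restriction of some $Q_0 \in \Quad(U)$, then $B$ and the polar form of $Q_0$ would be
elements of $\Bil(U)$ with the same restriction to $V'$. They would be equal, contrary to the choice of $B$. So the weight has increased in both cases.
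\end{proof}

Starting from a $2\kappa$-counterexample and applying Claim \ref{increment} $8L$ times, we would obtain a $\kappa$-counterexample with weight at least $8L$.
There is none. This proves Proposition \ref{primeversion}, and with it Theorems \ref{intersection}, \ref{structureflags} and \ref{structurematrices}.

\section{On non-degenerate forms and classical groups}\label{forms}

We return to the field $\K$ and prove Corollary \ref{classical}.
Let $V$ be a $2n$-dimensional space equipped with a non-degenerate alternate, quadratic or Hermitian form of Witt index $n$
(a quadratic form being non-degenerate when its polar form is). Set $\epsilon:=1$, $0$ or $\frac12$ accordingly, and $D_n:=\binom{n}{2}+\epsilon n$.
A \emph{Lagrangian} is an $n$-dimensional subspace on which the form vanishes. Classically, each hyperplane of a Lagrangian lies in exactly $q^\epsilon$ other Lagrangians.

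\begin{lemme}\label{lagrangians}
Let $\calU$ and $\calW$ be families of Lagrangians. If one coloured flag separates all the pairs of $\calU \times \calW$, then
$\#\calU\cdot\#\calW \leq q^{D_n}$.
\end{lemme}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. We may assume that both families are non-empty and that the first layer of the flag is red.
Write $V_1=\K v$. Then $v$ belongs to every member of $\calU$ and to no member of $\calW$.
The spaces $(V_i \cap v^\bot)/\K v$ form, after repetitions are removed, a coloured flag of $v^\bot/\K v$.
It separates the Lagrangians $U/\K v$ from the Lagrangians $\widehat{W}/\K v$, where $\widehat{W}:=(W \cap v^\bot)+\K v$.

The map $U \mapsto U/\K v$ is injective. Given $\widehat{W}$, the space $W \cap v^\bot$ is one of its $q^{n-1}$ hyperplanes that avoid $v$, and then
there are at most $q^\epsilon$ possibilities for $W$. We conclude by noting that $D_n=D_{n-1}+n-1+\epsilon$.
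\end{proof}

By Theorem \ref{structureflags}, any cross-disjoint families of Lagrangians therefore satisfy $\#\calU\cdot\#\calW \leq q^{D_n+O(n^{2-c})}$.

The graphs of symmetric, alternate and Hermitian matrices are Lagrangians for, respectively, the alternate form $x^Ty'-y^Tx'$, the quadratic form $x^Ty$,
and a scalar multiple of the form $\overline{x}^Ty'-\overline{y}^Tx'$. In each case $\#S=q^{D_n}$, and point (a) of Corollary \ref{classical} follows.

If $G$ is the isometry group of a non-degenerate form $\phi$ on $\K^n$, then the graphs of its elements are Lagrangians for $\phi \perp (-\phi)$, and $\#G=q^{D_n+O(1)}$.
The matrix $AB$ fixes no non-zero vector exactly when the graphs of $A^{-1}$ and $B$ meet only in $0$. This gives point (b).

\section{On the largest pairs, and the special case of $\F_2$}\label{F2}

Let $\calU$ and $\calW$ be non-empty families as in Theorem \ref{bound}. Colour all the points (that is, the $1$-dimensional subspaces) of $V:=\K^{a+b}$
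red or blue, in such a way that the members of $\calU$ are red and those of $\calW$ are blue.
Set $\theta:=q^{b+1}$ if $q>2$, and $\theta:=2^b$ if $q=2$.
By symmetry, the inequalities of Theorems \ref{bound} and \ref{classF2} will follow from $\#\calU\cdot\#\calW \leq \theta^a$, which we prove by induction on $a$.
The case $a=0$ is clear, so let $a \geq 1$.

Let $R$ be the set of red points, and $\calZ$ be the set of $(b+1)$-dimensional subspaces that include a member of $\calW$.
For $Z \in \calZ$, let $r(Z)$ be the number of its red points, and $w(Z)$ be the number of members of $\calW$ that it includes.
The next claim is the classical bound for non-incident points and hyperplanes.

\begin{claim}\label{pointhyperplane}
One has $r(Z)\,w(Z) \leq \theta$. If $q=2$ and equality holds, then the red vectors of $Z$ form an affine subspace.
\end{claim}

\begin{proof}
Let $X$ be the set of red vectors of $Z$, and $\Phi$ be the set of linear forms on $Z$ whose kernel belongs to $\calW$.
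No form of $\Phi$ vanishes at a vector of $X$. For a non-trivial additive character $\chi$ of $\K$, it follows that
$\sum_{x \in X,\,\varphi \in \Phi}\chi(\varphi(x))=-(q-1)\,r(Z)\,w(Z)$.
By the Cauchy--Schwarz inequality and Parseval's identity, the modulus of this sum is at most
$(q^{b+1}\,\#X\,\#\Phi)^{1/2}$. Hence $r(Z)\,w(Z) \leq q^{b+1}$.

If $q=2$, every form of $\Phi$ equals $1$ on $X$. Denoting by $s$ the rank of $X$, we get $\#X \leq 2^{s-1}$ and $\#\Phi \leq 2^{b+1-s}$.
In the case of equality, $X$ is an affine hyperplane of its span.
\end{proof}

For $u \in R$, denote by $\calU_u$ and $\calZ_u$ the sets of members of $\calU$ and $\calZ$ that include $u$.
Every member of $\calU$ meets every member of $\calZ$ in exactly one point. So $\calU_u$ and $\calZ_u$ induce cross-disjoint families in $V/u$, and by induction
$$\#\calU\cdot\#\calZ=\sum_{u \in R}\#\calU_u\cdot\#\calZ_u \leq \theta^{a-1}\,\#R.$$
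Moreover, a red point and a member of $\calW$ span a member of $\calZ$, whence
$$\#R\cdot\#\calW=\sum_{Z \in \calZ}r(Z)\,w(Z) \leq \theta\,\#\calZ.$$
Multiplying these two inequalities gives $\#\calU\cdot\#\calW \leq \theta^a$, as claimed.

\vskip 2mm
It remains to study the case of equality when $q=2$. Consider first a coloured flag with $a$ red layers.
Reduced echelon forms show that there are $2^\ell$ red subspaces of dimension $a$, where $\ell$ counts the pairs made of a red layer and a lower blue one.
Likewise, there are $2^{ab-\ell}$ blue subspaces of dimension $b$. So equality holds for these two families.

Conversely, assume that $\#\calU\cdot\#\calW=2^{ab}$. By the count we have just made, it suffices to show that our colouring comes from a coloured flag.
Equality holds in Claim \ref{pointhyperplane} for every $Z$, and also after the colours are exchanged.
Fix $U \in \calU$ and $W \in \calW$. Then, for all non-zero $u \in U$ and $w \in W$, the sets
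$$D(u):=\{w' \in W : u+w' \text{ is red}\} \quad \text{and} \quad D'(w):=\{u' \in U : u'+w \text{ is blue}\}$$
are linear subspaces, and exactly one of the relations $w \in D(u)$ and $u \in D'(w)$ holds.
We show, by induction on the dimension, that every colouring of $U \oplus W$ with these properties comes from a flag. This is clear if $U$ or $W$ is zero.

The spaces $D(u)$ are totally ordered by inclusion. Indeed, assume that $w \in D(u)\setminus D(u')$ and $w' \in D(u')\setminus D(u)$.
Then $w+w'$ belongs to neither space, so $D'(w+w')$ contains $u$ and $u'$, and hence $u+u'$.
On the other hand, each of $D'(w)$ and $D'(w')$ contains exactly one of $u$ and $u'$, so neither contains $u+u'$.
Thus $D(u+u')$ contains $w$ and $w'$, and hence $w+w'$. The vector $u+u'+w+w'$ would then be both blue and red.
Symmetrically, the spaces $D'(w)$ are totally ordered.

If no $D(u)$ equals $W$, they all lie in one hyperplane $W_1$ of $W$, and every vector outside of $U \oplus W_1$ is blue.
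Otherwise, some non-zero $u \in U$ belongs to no $D'(w)$. These spaces then lie in one hyperplane $U_1$ of $U$, and every vector outside of $U_1 \oplus W$ is red.
In both cases we have found the last layer of the flag, and the induction hypothesis applies to the remaining hyperplane.
This completes the proof of Theorem \ref{classF2}.

\begin{thebibliography}{99}

\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu, J. Zhang, Improved bounds for the sunflower lemma,
\emph{Ann. of Math.} \textbf{194} (2021) 795--815.

\bibitem{Delsarte}
P. Delsarte, Bilinear forms over a finite field, with applications to coding theory,
\emph{J. Combin. Theory Ser. A} \textbf{25} (1978) 226--241.

\bibitem{EKL}
D. Ellis, G. Kindler, N. Lifshitz, Forbidden intersection problems for families of linear maps,
\emph{Discrete Analysis} (2023).

\bibitem{FHLOS}
R. Ferguson, C. Hoffman, F. Luca, A. Ostafe, I.E. Shparlinski, Some additive combinatorics problems in matrix rings,
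\emph{Rev. Mat. Complut.} \textbf{23} (2010) 501--513.

\bibitem{Gerstenhaber}
M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I),
\emph{Amer. J. Math.} \textbf{80} (1958) 614--622.

\bibitem{Gowers}
W.T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four,
\emph{Geom. Funct. Anal.} \textbf{8} (1998) 529--551.

\bibitem{GGMT}
W.T. Gowers, B. Green, F. Manners, T. Tao, Marton's conjecture in abelian groups with bounded torsion,
\emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{35} (2026) 1--33.

\bibitem{GreenTao}
B. Green, T. Tao, An inverse theorem for the Gowers $U^3(G)$ norm,
\emph{Proc. Edinb. Math. Soc.} \textbf{51} (2008) 73--153.

\bibitem{IK}
F. Ihringer, A. Kupavskii, Structure of $t$-intersecting families of vector spaces, arXiv:2605.02698.

\bibitem{KLS}
E. Kelman, N. Lindzey, O. Sheinfeld, Forbidden intersection theorems for matrix spaces, arXiv:2606.12380.

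\bibitem{KZ}
A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems,
\emph{Adv. Math.} \textbf{445} (2024).

\bibitem{LN}
R. Lidl, H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{Milicevic}
L. Mili\'cevi\'c, Approximate quadratic varieties, arXiv:2308.12881.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman,
\emph{Linear Algebra Appl.} \textbf{434} (2011) 1580--1587.

\bibitem{dSPrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace,
\emph{Linear Algebra Appl.} \textbf{435} (2011) 147--151.

\bibitem{dSPaffine}
C. de Seguins Pazzis, Large affine spaces of non-singular matrices,
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013) 2569--2596.

\bibitem{dSPunits}
C. de Seguins Pazzis, Affine subspaces of units in simple algebras, arXiv:2508.06934.

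\bibitem{dSPsymplectic}
C. de Seguins Pazzis, Large affine spaces of symplectic forms, arXiv:2607.14648.

\bibitem{TaoVu}
T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
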